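\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The anomalous Drude law]{The anomalous Drude law for quasicrystals with weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
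We determine, up to constant factors, the diffusion constant of a quantum particle in a one-dimensional quasicrystal exposed to weak local noise. The noise is either dephasing at rate $\gamma$ or a Markovian potential of strength $\sqrt\gamma$. For the Fibonacci Hamiltonian, at every coupling, the diffusion constant is of order $\gamma^{1-\tau}$. Here $\tau\in(0,2)$ is the growth exponent of the phase-averaged mean square displacement without noise, and it solves a pressure equation for the trace map. This proves the anomalous Drude law, in the form predicted by Schenker, Tilocco and Zhang, in a case with anomalous transport and without the relaxation time approximation. The result comes from a general criterion, which covers all Sturmian potentials of bounded type. We also show that the law fails for some ergodic potentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=\Delta+V$ be a discrete Schr\"odinger operator under which the mean square displacement of a wavepacket grows like $t^\rho$. Suppose that the particle is also exposed to noise, which destroys phase coherence at a small rate $\gamma$. The motion then becomes diffusive at large times, and we are interested in how the diffusion constant depends on $\gamma$. If one treats the motion as a sequence of independent coherent flights of duration $1/\gamma$, one finds
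\begin{equation}\label{drude}
D(\gamma)\sim\gamma^{1-\rho}.
\end{equation}
This is the anomalous Drude law. For $\rho<1$ it says that noise helps transport, and since the 1990s it has been a standard explanation of why quasicrystals conduct better when they are warmer or less perfect (see, e.g., \cite{Sire,Mayou}).

The independence of successive flights is known as the relaxation time approximation. Within it, \eqref{drude} is a theorem of Schulz-Baldes and Bellissard \cite{SBB}. For noise acting locally in space the flights are not independent, since each starts where the last one ended, in the same potential. The diffusion constant is then the effective conductivity of an inhomogeneous network, and bottlenecks can make it much smaller than \eqref{drude}.

For such noise, rigorous results have concerned the two extreme exponents. Kang and Schenker \cite{KS} proved \eqref{drude} with $\rho=2$ for $V=0$, and Schenker, Tilocco and Zhang \cite{STZ} did so for periodic $V$. Schenker \cite{Sch} and Fr\"ohlich and Schenker \cite{FS} treated Anderson localization, where $\rho=0$; see \cite{BH} for a classical counterpart. In \cite[Section 1.1]{STZ} it is predicted that for every $\rho\in[0,2]$ a Markovian potential of strength $g$ produces a diffusion constant of order $g^{2-2\rho}$. This is \eqref{drude} with $\gamma=g^2$. For the Fibonacci chain with dephasing, power laws in $\gamma$ were found numerically by Lacerda, Goold and Landi \cite{LGL}. Much is known about anomalous transport without noise (see \cite{KKL,DT,DGY,Cao} for Sturmian models and \cite{LY} for the critical almost Mathieu operator), but we know of no proof of \eqref{drude} for local noise and an exponent $0<\rho<2$.

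Our aim is to give such a proof for the standard one-dimensional quasicrystals, and to show that the law is false for general ergodic potentials.

Let $S$ be an invertible ergodic transformation of a probability space $\Omega$, with expectation $\E$, and let $f:\Omega\to\R$ be bounded. We consider
\[
(H_\omega u)(n)=u(n+1)+u(n-1)+V_\omega(n)u(n),\qquad V_\omega(n)=f(S^n\omega),
\]
on $\ell^2(\Z)$. We write $\Sigma$ for the almost sure spectrum, $\Sigma_\eps$ for its $\eps$-neighborhood, and $L(z)$ for the Lyapunov exponent. There are two models of noise. The first is dephasing \cite{HS}, given by the Lindblad equation
\begin{equation}\label{deph}
\partial_t\varrho_t=-i[H_\omega,\varrho_t]-\gamma(\varrho_t-\operatorname{diag}\varrho_t),\qquad \varrho_0=|\delta_0\rangle\langle\delta_0|.
\end{equation}
The second is the flip model of \cite{KS,STZ},
\begin{equation}\label{flip}
i\partial_t\psi_t=(H_\omega+g\,\xi_t)\psi_t,\qquad\psi_0=\delta_0,
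\end{equation}
where the $\xi_t(n)=\pm1$, $n\in\Z$, are independent stationary processes which change sign at rate one. Averaging over both $\omega$ and the noise, we set
\[
m_\gamma(t)=\E\sum_n n^2\varrho_t(n,n),\qquad m^\fl_g(t)=\E\sum_n n^2|\psi_t(n)|^2 .
\]
We will see that for $0<\gamma,g\le1$ the diffusion constants
\[
D(\gamma)=\lim_{t\to\infty}\frac{m_\gamma(t)}t,\qquad D^\fl(g)=\lim_{t\to\infty}\frac{m^\fl_g(t)}t
\]
exist. For time averages we use the notation
\[
\langle m\rangle_T=\frac1T\int_0^\infty e^{-t/T}m(t)\,dt,\qquad M(T)=\langle m_0\rangle_T .
\]
Thus $M$ describes the motion without noise, and the relaxation time approximation to $D(\gamma)$ is $\gamma M(1/\gamma)$. The symbols $c,C$ denote positive constants which depend only on the family $H_\omega$, and $a\asymp b$ means $cb\le a\le Cb$.

Our criterion concerns solutions of $H_\omega u=Eu$ at real energies. For an interval $I\subset\Z$ with $|I|\ge2$ points, let $\|u\|_I$ be the norm in $\ell^2(I)$. Take two real solutions $u_1,u_2$ with Wronskian one and put
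\begin{equation}\label{gram}
d_I(E,\omega)=\big(\|u_1\|_I^2\|u_2\|_I^2-\langle u_1,u_2\rangle_I^2\big)^{1/2}.
\end{equation}
This number does not depend on the choice of the pair.

\begin{definition}
The family $H_\omega$ is \emph{uniformly doubling} if there is $C_0$ such that the following hold for all $E\in\Sigma$, all $\omega,\omega'\in\Omega$ and all intervals with $|I|=|I'|\ge2$:
\begin{enumerate}
\item[(H1)] if $I$ and $I'$ are adjacent, then $\|u\|_I\le C_0\|u\|_{I'}$ for every solution of $H_\omega u=Eu$;
\item[(H2)] $d_I(E,\omega)\le C_0\,d_{I'}(E,\omega')$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{general}
Let $H_\omega$ be uniformly doubling. Then for $0<\gamma\le1$,
\begin{equation}\label{main}
D(\gamma)\asymp D^\fl(\sqrt\gamma)\asymp\gamma M(1/\gamma)\asymp\int_{\Sigma_\gamma}\frac{dE}{L(E+i\gamma)}.
\end{equation}
Moreover, for all $T\ge1$, with $\kappa=\gamma+1/T$,
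\begin{equation}\label{cross}
\langle m_\gamma\rangle_T\asymp\langle m^\fl_{\sqrt\gamma}\rangle_T\asymp T\kappa M(1/\kappa).
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. The bound $D(\gamma)\le\gamma M(1/\gamma)$ holds for every ergodic potential. The substance of the theorem is the lower bound, that is, the absence of bottlenecks.\\
2. Formula \eqref{cross} describes the whole crossover from coherent motion, for $T\ll1/\gamma$, to diffusion, for $T\gg1/\gamma$.
\medskip

The Sturmian Hamiltonian with coupling $\lambda>0$ and irrational frequency $\alpha\in(0,1)$ has the potential
\[
V_\omega(n)=\lambda\,\mathbf 1_{[1-\alpha,1)}(n\alpha+\omega\bmod1),\qquad\omega\in\R/\Z .
\]

\begin{theorem}\label{sturm}
If $\alpha$ has bounded continued fraction coefficients, then for every $\lambda>0$ the Sturmian Hamiltonian is uniformly doubling. In particular, \eqref{main} and \eqref{cross} hold for it.
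\end{theorem}

The Fibonacci Hamiltonian is the case $\alpha=1/\varphi$, where $\varphi=(1+\sqrt5)/2$. Here the exponent can be identified. Let $\cT(x,y,z)=(2xy-z,x,y)$ be the trace map, acting on the surface $x^2+y^2+z^2-2xyz=1+\lambda^2/4$. The points with bounded orbit form a hyperbolic set $\Lambda$. Let $P(t)$ be the topological pressure of $-t\log\|D\cT|_{E^u}\|$ on $\Lambda$. It is a strictly decreasing convex function with $P(0)=\log\varphi$, and it tends to $-\infty$. We define $\tau=\tau(\lambda)$ by
\begin{equation}\label{tau}
P(\tau)=-\log\varphi .
\end{equation}

\begin{theorem}\label{fib}
Consider the Fibonacci Hamiltonian with any coupling $\lambda>0$.
\begin{enumerate}
\item[i)] For $0<\gamma,g\le1$ and $T\ge1$,
\[
D(\gamma)\asymp\gamma^{1-\tau},\qquad D^\fl(g)\asymp g^{2-2\tau},\qquad M(T)\asymp T^\tau,
\]
and $\langle m_\gamma\rangle_T\asymp T(\gamma+1/T)^{1-\tau}$.
\item[ii)] We have $2\dim_H\Sigma\le\tau<2$. Moreover, $\tau(\lambda)\to2$ as $\lambda\to0$, while $\tau(\lambda)\log\lambda$ stays between two positive constants as $\lambda\to\infty$.
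\end{enumerate}
\end{theorem}

\noindent{\it Remarks.} 1. As the noise is turned off, the diffusion constant diverges at small coupling and vanishes at large coupling. Both behaviors were seen in \cite{LGL}, for the conductivity of a chain driven at its ends.\\
2. A multifractal formula for the noiseless exponents was proposed on heuristic grounds by Pi\'echon \cite{Pie}.\\
3. Throughout, we read the exponent $\rho$ in \eqref{drude} as that of the phase-averaged quantity $M(T)$, as in \cite{SBB}. We make no claim about individual phases, or about convergence of $\gamma^{\tau-1}D(\gamma)$.
\medskip

Some hypothesis on the potential is needed. In our last result $\rho=2$, and yet the diffusion constant is nearly as small as for a localized system.

\begin{theorem}\label{counter}
There is an ergodic potential with values in $\{0,5\}$ such that $M(T)\ge cT^2/\log T$ for $T\ge2$, while for $0<\gamma\le1/2$,
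\[
c\gamma\le D(\gamma)\asymp D^\fl(\sqrt\gamma)\le C\gamma|\log\gamma|^3 .
\]
\end{theorem}

The paper proceeds as follows. In Section 2 we express the diffusion constant as the conductivity of a network whose conductances are given by the Green function. In Section 3 we bound the Green function from both sides, and in Section 4 we deduce Theorem~\ref{general}. Sections 5 and 6 contain the proofs of Theorems~\ref{sturm} and~\ref{fib}. Theorem~\ref{counter} is proved in Section 7. In Section 8 we extend Theorem~\ref{fib} to the square and cubic Fibonacci Hamiltonians.

\section{A variational formula for the diffusion constant}

In this section the ergodic potential is arbitrary. We use the augmented space method of \cite{Pil,KS,Sch}, and the variational formula that we reach is the usual one for reversible random walks \cite{KV,DFGW}.

Let $\cK$ be the Hilbert space of kernels with $A_{S\omega}(m,n)=A_\omega(m+1,n+1)$ and finite norm
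\[
\|A\|_2^2=\E\sum_n|A_\omega(n,0)|^2=\E\sum_n|A_\omega(0,n)|^2 .
\]
Left and right multiplication by $H$ are commuting bounded self-adjoint operators on $\cK$, with spectrum in $\Sigma$. Let $\cL A=HA-AH$, and let $\Pi$ be the orthogonal projection onto diagonal kernels. Then $\Pi\cL\Pi=0$. Let $X$ be the position operator and $j=i[H,X]$ the current, so that $j(n,n\pm1)=\pm i$. We have $\Pi j=\Pi\cL j=0$.

In the Heisenberg picture, \eqref{deph} has the generator
\[
\cG=i\cL-\gamma(1-\Pi).
\]
For \eqref{flip} we use the larger space $\tilde\cK\supset\cK$ of covariant kernels which depend also on a uniformly distributed $\xi\in\{\pm1\}^\Z$. By Pillet's Feynman--Kac formula \cite{Pil}, which is the backward equation of the process, the generator is
\[
\cG=i\cL+ig\cV-B,\qquad\cV A=[\xi,A].
\]
Here $B$ is the self-adjoint operator which multiplies a product of $k$ distinct variables $\xi(n)$ by $2k$. In both cases $\cG$ generates a contraction semigroup and $\cG1=\cG^*1=0$. Put $K(\eta)=\langle j,(\eta-\cG)^{-1}j\rangle$ for $\eta>0$.

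\begin{lemma}\label{GK}
In both models $\langle m\rangle_T=2TK(1/T)$. If $K(\eta)$ has a finite limit $K(0)$ as $\eta\downarrow0$, then $m(t)/t\to2K(0)$.
\end{lemma}

\begin{proof}
Let $H_p=e^{-ipX}He^{ipX}$, and define $\cG_p$ by replacing $\cL A$ with $H_pA-AH$ in $\cG$. The averaged characteristic function of the position at time $t$ is $\langle1,e^{t\cG_p}1\rangle$. We have $H_p=H+pj-\frac12p^2\Delta+O(p^3)$ and $\langle1,\Delta\rangle=0$. Differentiating twice at $p=0$ therefore gives
\[
m(t)=2\int_0^t(t-s)\langle j,e^{s\cG}j\rangle\,ds .
\]
The first claim follows by Laplace transform. In particular, $K$ is real.

Let $U_s$ be a unitary dilation of $e^{s\cG}$. Then $m(t)=\|\int_0^tU_sj\,ds\|^2$, so
\begin{equation}\label{subadd}
\big|m(t)^{1/2}-m(s)^{1/2}\big|\le m(|t-s|)^{1/2}.
\end{equation}
By Karamata's theorem, $t^{-2}\int_0^tm\to K(0)$. Averaging $m(t)\le2m(s)+2m(t-s)$ over $s\in[0,t]$ shows that $m(t)=O(t)$. Then \eqref{subadd} gives $|m(s)-m(t)|=O(\sqrt\delta\,t)$ for $|s-t|\le\delta t$, and it follows that $m(t)/t\to2K(0)$.
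\end{proof}

\begin{proposition}\label{compare}
Let $0<\gamma=g^2\le1$. Both diffusion constants exist, and $\langle m^\fl_g\rangle_T\asymp\langle m_\gamma\rangle_T$ for $T\ge1$. Hence $D^\fl(g)\asymp D(\gamma)$.
\end{proposition}

\begin{proof}
Let $0\le\eta\le1$. We first show that in both models, for $\eta>0$,
\begin{equation}\label{Zeta}
K(\eta)=\langle j,Z_\eta^{-1}j\rangle,\qquad Z_\eta=\eta-i\cL+\gamma\Gamma_\eta\quad\text{on }\cK,
\end{equation}
where $\Gamma_\eta$ is norm continuous in $\eta\in[0,1]$ and satisfies
\begin{equation}\label{Gamma}
\Gamma_\eta=(1-\Pi)\Gamma_\eta(1-\Pi),\qquad\|\Gamma_\eta\|\le1,\qquad\Re\Gamma_\eta\ge c(1-\Pi).
\end{equation}
For dephasing, take $\Gamma_\eta=1-\Pi$. For the flip model, let $Y$ be the compression of $\eta-\cG$ to $\cK^\perp\subset\tilde\cK$. Since $B\ge2$ there, $\Re Y\ge2$. As $\cV$ maps $\cK$ into $\cK^\perp$, the Schur complement formula gives \eqref{Zeta} with $\langle A',\Gamma_\eta A\rangle=\langle\cV A',Y^{-1}\cV A\rangle$.

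For $A\in\cK$, the vector $h=\cV A$ satisfies $\|h\|_2^2=2\|(1-\Pi)A\|_2^2$ and $Bh=2h$. This gives the first two properties in \eqref{Gamma}, and also $\|Y^*h\|_2\le C\|h\|_2$. With $v=Y^{-1}h$ we get $\|h\|_2^2=\langle Y^*h,v\rangle\le C\|h\|_2\|v\|_2$. Thus $\Re\langle h,v\rangle\ge2\|v\|_2^2\ge c\|h\|_2^2$, which is the third property.

Now let $u=Z_\eta^{-1}j$ and $u'=(1-\Pi)u$. Then
\begin{equation}\label{energy}
\eta\|u\|_2^2+c\gamma\|u'\|_2^2\le K(\eta)\le\sqrt2\,\|u'\|_2,
\end{equation}
and the same holds for $u^\dagger=(Z_\eta^*)^{-1}j$. Mark the quantities of the dephasing model by $\circ$. The resolvent identity, \eqref{Gamma} and \eqref{energy} give
\[
|K-K^\circ|=\gamma\,\big|\langle u^\dagger,(\Gamma^\circ_\eta-\Gamma_\eta)u^\circ\rangle\big|\le C\sqrt{KK^\circ}.
\]
Hence $K\asymp K^\circ$, which is the asserted comparison.

Finally, fix $\gamma$ and let $\eta\downarrow0$. By \eqref{energy}, $u'$ stays bounded and $\eta u\to0$. The diagonal part of $Z_\eta u=j$ reads $\eta\Pi u=i\Pi\cL u'$. So every weak limit point $v$ of $u'$ belongs to
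\[
\cK_*=\{A\in\cK:\Pi A=\Pi\cL A=0\}.
\]
For $h\in\cK_*$ we have $\langle h,Z_\eta\Pi u\rangle=0$, and therefore $\langle h,Z_0v\rangle=\langle h,j\rangle$. Since $\Re Z_0\ge c\gamma$ on $\cK_*$, this determines $v$. Thus $K(\eta)=\langle j,u'\rangle$ converges, and Lemma~\ref{GK} applies.
\end{proof}

We identify $\chi\in L^2(\Omega)$ with the diagonal kernel $\chi(S^n\omega)$, and write
\[
F_\chi(n)=n+\chi(S^n\omega),\qquad h_\chi=j+i\cL\chi=i[H,F_\chi].
\]
For $\kappa>0$ let $R_\kappa=\kappa(\kappa^2+\cL^2)^{-1}$ and
\[
\cE_\kappa(\chi)=\kappa\int_0^\infty e^{-\kappa t}\,\E\sum_n|e^{-itH}(0,n)|^2\,|F_\chi(n)-F_\chi(0)|^2\,dt .
\]
Thus $\cE_\kappa(0)=M(1/\kappa)$. The expectation in the integrand equals
\[
\|e^{itH}F_\chi e^{-itH}-F_\chi\|_2^2=\Big\|\int_0^te^{is\cL}h_\chi\,ds\Big\|_2^2,
\]
so the spectral theorem for $\cL$ gives
\begin{equation}\label{ER}
\kappa\,\cE_\kappa(\chi)=2\langle h_\chi,R_\kappa h_\chi\rangle .
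\end{equation}

\begin{proposition}\label{var}
For dephasing, with $\kappa=\gamma+1/T$, we have
\begin{gather}
\kappa\inf_\chi\cE_\kappa(\chi)\le\langle m_\gamma\rangle_T/T\le\kappa\,\cE_\kappa(0),\label{varT}\\
D(\gamma)=\gamma\inf_\chi\cE_\gamma(\chi).\label{varD}
\end{gather}
The infima may be taken over bounded real $\chi$. Also, $D(\gamma)\ge c\gamma$ for $\gamma\le1$.
\end{proposition}

\begin{proof}
Let $\eta=1/T$. We claim that
\begin{equation}\label{exact}
K(\eta)=\min_\chi\Big\{\langle h_\chi,R_\kappa h_\chi\rangle+\frac{\eta\kappa}\gamma\|\chi\|_2^2\Big\}.
\end{equation}
Let $u=(\eta-\cG)^{-1}j$ and $\chi=(\gamma/\kappa)\Pi u$. The equation for $u$ becomes $(\kappa-i\cL)(u-\chi)=h_\chi$. Now $\cL$ interchanges symmetric and antisymmetric kernels, and $h_\chi$ is antisymmetric. So the antisymmetric part of $u$ is $R_\kappa h_\chi$. Only this part contributes to $\Pi\cL u$, and the relation $\eta\Pi u=i\Pi\cL u$ therefore reads
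\[
\frac{\eta\kappa}\gamma\,\chi=i\Pi\cL R_\kappa h_\chi .
\]
This is the Euler--Lagrange equation of the convex functional in \eqref{exact}. The value of the functional at its solution is $\langle j,R_\kappa h_\chi\rangle=\langle j,u\rangle=K(\eta)$, as claimed.

Lemma~\ref{GK}, \eqref{ER} and \eqref{exact} give \eqref{varT}, and letting $\eta\downarrow0$ gives \eqref{varD}. Bounded $\chi$ are dense, and $\cE_\kappa(\Re\chi)\le\cE_\kappa(\chi)$. Lastly, $R_\gamma\ge c\gamma$, and $\|h_\chi\|_2\ge\|j\|_2$ because $\Pi\cL j=0$. Hence $D(\gamma)\ge c\gamma$.
\end{proof}

\section{Bounds on the Green function}

We begin with some identities. Fix $\omega$, a real energy $E$ and an interval $I$. Let $e_1,e_2$ be real solutions which are orthonormal in $\ell^2(I)$. Their Wronskian is $\pm1/d_I$. For $n\in I$ put
\[
w_I(n)=e_1(n)^2+e_2(n)^2=\max\big\{|u(n)|^2:Hu=Eu,\ \|u\|_I=1\big\},
\]
so that $\sum_Iw_I=2$. Let $k(\cdot,m;z)$ be the solution at energy $z$ with $k(m,m;z)=0$ and $k(m+1,m;z)=1$. Then
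\[
k(n,m;E)=\pm d_I\big(e_1(n)e_2(m)-e_2(n)e_1(m)\big),
\]
and consequently
\begin{equation}\label{kb}
\begin{gathered}
\sum_{m,n\in I,\ m<n}k(n,m;E)^2=d_I^2,\qquad\|k(\cdot,m;E)\|_I=d_I\,w_I(m)^{1/2},\\
|k(n,m;E)|\le d_I\,w_I(m)^{1/2}w_I(n)^{1/2}\qquad(m,n\in I).
\end{gathered}
\end{equation}
The first inequality of the next lemma, and the use of $d_I$ to attach a length scale to a complex energy, are due to Killip, Kiselev and Last \cite[Section 2]{KKL}, who refined an argument of Jitomirskaya and Last \cite{JL}.

\begin{lemma}\label{volt}
Let $u$ and $\tilde u$ be solutions at energies $z$ and $E$ which agree at $a$ and $a+1$. Let $I=(a,a+N]$ or $I=(a-N,a]$, and set $\delta=|z-E|d_I$. Then
\[
\|\tilde u\|_I\le(1+\delta)\|u\|_I,\qquad|u(n)|\le e^{2\delta}w_I(n)^{1/2}\|\tilde u\|_I\quad(n\in I).
\]
\end{lemma}

\begin{proof}
By reflection we may take $I=(a,a+N]$. Variation of parameters gives
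\[
u(n)=\tilde u(n)+(z-E)\sum_{a<m<n}k(n,m;E)u(m).
\]
By \eqref{kb} the last term is the action on $u$ of an operator with Hilbert--Schmidt norm $\delta$, which proves the first bound. Also by \eqref{kb}, the numbers $y_n=|u(n)|w_I(n)^{-1/2}$ obey $y_n\le\|\tilde u\|_I+\delta\sum_{a<m<n}w_I(m)y_m$. Gronwall's inequality gives the second bound.
\end{proof}

Next fix a site $n$. Let $u_1,u_2$ be the solutions at energy $E$ with values $(1,0)$ and $(0,1)$ at $(n,n+1)$. Completing the square, we find for complex $r$
\begin{equation}\label{square}
\|u_1+ru_2\|_I^2=\frac{d_I}y\big(|r-x|^2+y^2\big)\ge2d_I|\Im r|,
\end{equation}
where $x=-\langle u_1,u_2\rangle_I/\|u_2\|_I^2$ and $y=d_I/\|u_2\|_I^2$. If $n\in I$, minimizing over $r$ shows that $w_I(n)=1/(d_Iy)$.

For $\Im z=\eps>0$ let $u_\pm$ be the solutions which are square summable at $\pm\infty$, and put $r_\pm(n)=u_\pm(n+1)/u_\pm(n)$. Summation by parts gives
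\begin{equation}\label{sbp}
-\Im r_+(n)=\eps\sum_{m>n}\frac{|u_+(m)|^2}{|u_+(n)|^2},\qquad\Im r_-(n)=\eps\sum_{m\le n}\frac{|u_-(m)|^2}{|u_-(n)|^2}.
\end{equation}
Let $W=u_+(n+1)u_-(n)-u_+(n)u_-(n+1)$ be the Wronskian. The kernel of $(H-z)^{-1}$ is $G(m,n)=u_-(m)u_+(n)/W$ for $m\le n$, and $k(n,m;z)=(u_+(n)u_-(m)-u_+(m)u_-(n))/W$. Hence
\begin{gather}
G(n,n)=\frac1{r_+(n)-r_-(n)},\label{Gnn}\\
G(m,m)G(n,n)=G(m,n)\big(G(m,n)-k(n,m;z)\big),\qquad m<n.\label{Gmn}
\end{gather}

For the rest of this section, assume that $H_\omega$ is uniformly doubling and that $E\in\Sigma$. Let $d_N(E)=\sup_\omega d_{[1,N]}(E,\omega)$, and for $0<\eps\le1$ define
\[
\ell=\ell(E,\eps)=\min\{N\ge2:d_N(E)\ge1/\eps\}.
\]
By (H2), $d_I\asymp d_{|I|}$. By (H1), $d_{2N}\le Cd_N$. Minkowski's determinant inequality gives $d_{I\cup I'}\ge d_I+d_{I'}$ for adjacent intervals, so $d_{kN}\ge ck\,d_N$. Since $d_2=1$, we conclude that
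\begin{equation}\label{scale}
\ell\le C/\eps,\qquad\text{and}\qquad d_N(E)\asymp1/\eps\iff N\asymp\ell .
\end{equation}
Put $w(n)=w_{[n-\ell,n+\ell]}(n)$. By (H1), if $n\in I$ and $\ell\le|I|\le3\ell$, then $w(n)\asymp w_I(n)$. Using also stationarity, we obtain for such $I$
\begin{equation}\label{wsum}
\sum_{n\in I}w(n)\asymp1,\qquad\E\,w(0)\asymp1/\ell .
\end{equation}

\begin{proposition}\label{green}
Let $E\in\Sigma$, $0<\eps\le1$ and $z=E'+i\eps$ with $|E'-E|\le2\eps$. Then, uniformly in $\omega$,
\begin{enumerate}
\item[i)] $\Im G(n,n)\asymp w(n)/\eps$;
\item[ii)] $|G(m,n)|^2\ge c\,w(m)w(n)/\eps^2$ whenever $0<n-m\le2\ell$;
\item[iii)] $\sum_nn^2|G(0,n)|^2\le C\ell^2w(0)/\eps^2$;
\item[iv)] $L(z)\asymp1/\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
On intervals of length at most $3\ell$, the number $\delta$ in Lemma~\ref{volt} is bounded.

i) Let $I=[n-\ell,n+\ell]$, $I^+=(n,n+\ell]$ and $I^-=(n-\ell,n]$. Normalize $u_\pm(n)=1$, write $r_\pm=r_\pm(n)$, and let $\tilde u_\pm=u_1+r_\pm u_2$. By (H1), Lemma~\ref{volt} and \eqref{sbp},
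\[
\|\tilde u_\pm\|_I^2\le C\|\tilde u_\pm\|_{I^\pm}^2\le C\|u_\pm\|_{I^\pm}^2\le C|\Im r_\pm|/\eps .
\]
Since $d_I\asymp1/\eps$, formula \eqref{square} turns this into
\[
|r_\pm-x|^2+y^2\le Cy\,|\Im r_\pm| .
\]
The point is that the same $x$ and $y$ serve for both half-lines. As $|\Im r_\pm|\le|r_\pm-x|$, we get $|r_\pm-x|\le Cy$ and $|\Im r_\pm|\asymp y$. The two imaginary parts have opposite signs, so \eqref{Gnn} gives
\[
\Im G(n,n)\asymp1/y=d_Iw(n)\asymp w(n)/\eps .
\]

ii) Let $s=\eps^{-1}w(m)^{1/2}w(n)^{1/2}$. The solutions $k(\cdot,m;z)$ and $k(\cdot,m;E)$ agree at $m-1$ and $m$. Lemma~\ref{volt} on $[m,m+2\ell]$ and \eqref{kb} therefore give $|k(n,m;z)|\le Cs$. By i) and \eqref{Gmn},
\[
cs^2\le|G(m,n)|\big(|G(m,n)|+Cs\big),
\]
so $|G(m,n)|\ge cs$.

iii) For any $a$, apply Lemma~\ref{volt}, \eqref{square} and \eqref{sbp} on $I=(a,a+\ell]$. They give
\[
\|u_+\|_I^2\ge c\,d_I\,|u_+(a)|^2\,|\Im r_+(a)|\ge c\sum_{m>a}|u_+(m)|^2 .
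\]
So the tail sums of $|u_+|^2$ decrease by a fixed factor every $\ell$ sites. The same is true of $u_-$ towards $-\infty$. Hence
\[
\sum_nn^2|G(0,n)|^2\le C\ell^2\sum_n|G(0,n)|^2=C\ell^2\,\Im G(0,0)/\eps,
\]
and we apply i).

iv) Kotani's identity \cite{Sim} states that $2L(z)=\E\log(1+\eps/|\Im r_+(0)|)$. In the proof of i) we saw that $\eps/|\Im r_+(0)|\asymp w(0)\le1$. Now use \eqref{wsum}.
\end{proof}

\section{A lower bound on the diffusion constant}

For bounded real $\chi$, set
\[
A_\chi(z)=\E\sum_n|G(0,n;z)|^2\big(F_\chi(n)-F_\chi(0)\big)^2 .
\]
By Parseval's identity, as in \cite[Lemma 3.2]{KKL},
\begin{equation}\label{pars}
\cE_{2\eps}(\chi)=\frac\eps\pi\int_\R A_\chi(E'+i\eps)\,dE'.
\end{equation}
We show that at each energy near the spectrum, no choice of $\chi$ lowers the integrand by more than a constant factor.

\begin{lemma}\label{nobottle}
In the setting of Proposition~\ref{green}, $A_0(z)\le C\ell/\eps^2$, and $A_\chi(z)\ge c\ell/\eps^2$ for every bounded real $\chi$.
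\end{lemma}

\begin{proof}
The upper bound follows from Proposition~\ref{green} iii) and \eqref{wsum}.

For the lower bound, let $I=(0,\ell]$ and $I'=(\ell,2\ell]$. Let $p$ and $p'$ be the probability vectors on $I$ and $I'$ which are proportional to $w$, and write $F=F_\chi$. The function $\bar F(\omega)=\sum_Ip(m)F(m)$ is bounded, and by covariance $\sum_{I'}p'(n)F(n)=\ell+\bar F(S^\ell\omega)$. Therefore
\[
\ell=\E\sum_{m\in I}\sum_{n\in I'}p(m)p'(n)\big(F(n)-F(m)\big),
\]
whatever $\chi$ may be. By \eqref{wsum} and Proposition~\ref{green} ii), $p(m)p'(n)\le C\eps^2|G(m,n)|^2$. Jensen's inequality and stationarity now give
\[
\ell^2\le C\eps^2\sum_{m\in I}\E\sum_{n\in\Z}|G(m,n)|^2\big(F(n)-F(m)\big)^2=C\eps^2\ell\,A_\chi(z).\qedhere
\]
\end{proof}

Energies far from the spectrum can be discarded.

\begin{lemma}\label{near}
We have $\int_\R A_0(E'+i\eps)\,dE'\le C\int_{\Sigma_\eps}A_0(E'+i\eps)\,dE'$.
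\end{lemma}

\begin{proof}
Let $\mu$ be the joint spectral measure of $j$ for left and right multiplication by $H$. It is supported on $\Sigma\times\Sigma$, and
\[
A_0(z)=\|[X,G(z)]\|_2^2=\|G(z)jG(z)\|_2^2=\iint\frac{d\mu(E_1,E_2)}{|E_1-z|^2|E_2-z|^2}.
\]
The integral of the last kernel over $E'=\Re z\in\R$ equals $2\pi\eps^{-1}((E_1-E_2)^2+4\eps^2)^{-1}$. Its integral over the interval $|E'-E_1|<\eps$, which lies in $\Sigma_\eps$, is at least $\eps^{-1}((|E_1-E_2|+\eps)^2+\eps^2)^{-1}$. These two quantities are comparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $0<\eps\le1$. By Lemma~\ref{nobottle}, $A_\chi\ge cA_0$ on $\Sigma_\eps+i\eps$. With \eqref{pars} and Lemma~\ref{near}, this gives
\[
\inf_\chi\cE_{2\eps}(\chi)\ge c\,\cE_{2\eps}(0).
\]
Propositions~\ref{compare} and~\ref{var} now yield \eqref{cross} and the first two comparisons in \eqref{main}.

Since $R_\eps\asymp R_{2\eps}$, we have $M(1/\eps)\asymp\cE_{2\eps}(0)$ by \eqref{ER}. The two lemmas and Proposition~\ref{green} iv) then give
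\[
\eps M(1/\eps)\asymp\eps^2\int_{\Sigma_\eps}A_0(E'+i\eps)\,dE'\asymp\int_{\Sigma_\eps}\frac{dE'}{L(E'+i\eps)}.\qedhere
\]
\end{proof}

We record one more form of the answer. Let $\cN_\eps$ be a maximal $\eps$-separated subset of $\Sigma$. The intervals of radius $2\eps$ about its points cover $\Sigma_\eps$, and those of radius $\eps/2$ are disjoint. Hence, by Proposition~\ref{green} iv),
\begin{equation}\label{net}
M(1/\eps)\asymp\sum_{E\in\cN_\eps}\ell(E,\eps).
\end{equation}

\section{Sturmian Hamiltonians: bounds on solutions}

Let $\alpha$ have continued fraction coefficients $a_k\le a$ and denominators $q_k$. The standard words are
\[
s_{-1}=1,\quad s_0=0,\quad s_1=s_0^{a_1-1}s_{-1},\quad s_k=s_{k-1}^{a_k}s_{k-2}\quad(k\ge2),
\]
and $s_k$ has length $q_k$ for $k\ge0$. Let $\Phi_k=\Phi_k(E)$ be the transfer matrix across the potential $\lambda s_k$. We need the following facts from \cite{BIST,DL}, which are collected in \cite[Section 2]{DKL}.

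\begin{proposition}\label{facts}
Let $k\ge3$.
\begin{enumerate}
\item[i)] For $E\in\Sigma$, the traces of $\Phi_k$, $\Phi_{k-1}$ and $\Phi_k\Phi_{k-1}$ are bounded by a constant depending only on $\lambda$.
\item[ii)] For every $\omega$, the sequence $V_\omega/\lambda$ is a concatenation of blocks $s_k$ and $s_{k-1}$. The blocks $s_{k-1}$ are isolated, and are separated by $a_{k+1}$ or $a_{k+1}+1$ blocks $s_k$.
\item[iii)] The word $s_{k-1}s_k$ begins with $s_k$.
\end{enumerate}
\end{proposition}

The proof below combines these with the Cayley--Hamilton theorem, a device which is also behind the power law bounds of \cite{IT,DKL}.

\begin{proof}[Proof of Theorem~\ref{sturm}]
Fix $E\in\Sigma$, $k\ge3$ and a solution $u$. Call $b\in\Z$ a node if a block of the partition in ii) starts at $b+1$, and a special node if that block is $s_{k-1}$. Put $U_b=(u(b+1),u(b))^t$. By ii) and iii), every node is followed by the word $s_k$. So there is a single quadratic form $Q$ with
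\[
\|u\|^2_{(b,b+q_k]}=Q(U_b)\qquad\text{for every node }b .
\]
Write $A=\Phi_k$ and $B=\Phi_{k-1}$, and define
\[
\nu(U)=Q(U)+Q(AU)+Q(BU)+Q(ABU).
\]
We have $A+A^{-1}=\tr A$, $B+B^{-1}=\tr B$ and
\[
AB+BA=(\tr B)A+(\tr A)B+\tr AB-\tr A\,\tr B .
\]
By i), every product of at most three factors $A^{\pm1},B^{\pm1}$ is thus a combination of $1,A,B,AB$ with bounded coefficients. Passing to a neighboring node multiplies $U_b$ by $A^{\pm1}$ or $B^{\pm1}$. Therefore
\begin{equation}\label{nodes}
\nu(U_b)\asymp\nu(U_{b'})\qquad\text{for consecutive nodes }b,b'.
\end{equation}

If $b$ is special, then $b-q_k$, $b$, $b+q_{k-1}$ and $b+q_{k-1}+q_k$ are nodes. The corresponding vectors are $A^{-1}U_b$, $U_b$, $BU_b$ and $ABU_b$. Since $A=\tr A-A^{-1}$, it follows that
\begin{equation}\label{special}
\nu(U_b)\le C\|u\|^2_{J_b},\qquad J_b=(b-q_k,b+3q_k].
\end{equation}
By ii), every interval of length $(a+6)q_k$ contains $J_b$ for some special node $b$.

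Let $I,I'$ be adjacent intervals of the same length $N\ge2$. If $N<(a+6)q_3$, then (H1) holds because the one-step transfer matrices are bounded. Otherwise, choose the largest $k$ with $(a+6)q_k\le N$. Then $I'$ contains some $J_b$, and $I\cup I'$ meets a number of blocks which is bounded in terms of $a$. The squared norm of $u$ on the block following a node $b'$ is at most $\nu(U_{b'})$. So \eqref{nodes} and \eqref{special} give $\|u\|_I^2\le C\nu(U_b)\le C\|u\|_{I'}^2$. This is (H1).

For (H2), choose the least $k\ge3$ with $q_{k-1}\ge N=|I|$. The word on $I$ lies within two consecutive blocks, so it is a factor of $s_ks_{k-1}s_ks_k$. The latter word occurs in every $J_b$, for every phase. Hence the word on $I$ occurs in $V_{\omega'}$ within an interval $I''\supset I'$ of length at most $CN$. Thus $d_I(E,\omega)\le d_{I''}(E,\omega')$, and $d_{I''}(E,\omega')\le Cd_{I'}(E,\omega')$ by (H1).
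\end{proof}

\section{The Fibonacci Hamiltonian: the exponent}

Now let $\alpha=1/\varphi$, so that $q_k\asymp\varphi^k$. The traces $x_k=\tr\Phi_k$, $k\ge0$, together with $x_{-1}=2$, satisfy
\begin{equation}\label{tm}
x_{k+1}=x_kx_{k-1}-x_{k-2},\qquad x_{k+1}^2+x_k^2+x_{k-1}^2-x_{k+1}x_kx_{k-1}=4+\lambda^2 .
\end{equation}
In other words, the curves $c_k(E)=\frac12(x_{k+1},x_k,x_{k-1})$ obey $c_k=\cT^k\circ c_0$. We first show that the speed of these curves determines the scale $\ell$. A one-sided bound of trace derivatives by norms of solutions appears in \cite[Section 6]{KKL}; we need a two-sided one.

\begin{lemma}\label{speed}
For $E\in\Sigma$ and $k\ge3$, we have $d_{q_k}(E)\asymp\|c_k'(E)\|$.
\end{lemma}

\begin{proof}
Let $Q$ be the matrix of the quadratic form used in Section 5, and $d=(\det Q)^{1/2}$. By (H2), $d\asymp d_{q_k}$. Differentiating the product of one-step matrices gives
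\[
\Phi_k^{-1}\Phi_k'=\mathsf JQ,\qquad\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
so $x_k'=\tr(\Phi_k\mathsf JQ)$. This formula keeps its form under a change of basis $Y\in SL(2,\R)$, which replaces $\Phi_k$ by $Y^{-1}\Phi_kY$ and $Q$ by $Y^tQY$.

Choose the basis so that $Q=d\cdot1$. The word $s_ks_k$ occurs in the potential, so (H1) gives $\|\Phi_k\|\le C_0$ in this basis. Hence $|x_k'|\le Cd_{q_k}$. The same holds for $x_{k\pm1}'$, since $d_{2N}\le Cd_N$ (for $x_2'$ it is trivial). This proves $\|c_k'\|\le Cd_{q_k}$.

If $|x_k|<2$, choose the basis instead so that $\Phi_k=\cos\theta+\mathsf J\sin\theta$. Then
\begin{equation}\label{ell}
|x_k'|=|\sin\theta|\,\tr Q\ge(4-x_k^2)^{1/2}\,d .
\end{equation}
We claim that there are $k_1$ and $c>0$ such that, for all $E\in\Sigma$ and all $k$, some $i\in[k,k+k_1]$ has $|x_i(E)|\le2-c$. If not, Proposition~\ref{facts} i) and compactness give a bounded sequence $(x_i)_{i\ge0}$ which satisfies \eqref{tm} and has $t_i=|x_i|-2\ge0$ for all $i$. The recursion implies
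\[
t_{i+1}+t_{i-2}\ge2t_i+2t_{i-1}.
\]
Summing over $i$ shows that $\sum t_i<\infty$, so $|x_i|\to2$. The relation $x_{i+1}+x_{i-2}=x_ix_{i-1}$ then forces $x_{i+1}x_ix_{i-1}\to8$. The invariant in \eqref{tm} tends to $4$, which contradicts $\lambda>0$.

With $i$ as in the claim, \eqref{ell} gives $d_{q_k}\le d_{q_i}\le C\|c_i'\|\le C\|c_k'\|$. In the last step we used that $D\cT$ is bounded on bounded sets.
\end{proof}

The following is due to S\"ut\H o \cite{Suto}, Casdagli \cite{Cas}, Damanik and Gorodetski \cite{DG1}, Cantat \cite{Can}, and Damanik, Gorodetski and Yessen \cite{DGY}; see the introduction of \cite{DGY}.

\begin{proposition}\label{hyp}
For every $\lambda>0$, the set $\Lambda$ is a transitive, locally maximal hyperbolic Cantor set of topological entropy $\log\varphi$. An energy $E$ belongs to $\Sigma$ if and only if $c_0(E)$ lies on the stable manifold of a point of $\Lambda$. The line $c_0(\R)$ is transversal to these stable manifolds.
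\end{proposition}

This is how \cite{DGY} shows that $\Sigma$ is a dynamically defined Cantor set. We use the same description to transfer a Gibbs measure to $\Sigma$. For Markov partitions and Gibbs measures see \cite{Bow}, and for distortion estimates and holonomies on surfaces see \cite{PT}.

\begin{lemma}\label{gibbs}
There is a finite measure $\sigma$ on $\Sigma$ such that, for all $E\in\Sigma$ and all small $\eps$,
\[
\sigma([E-\eps,E+\eps])\asymp\eps^\tau\ell(E,\eps).
\]
\end{lemma}

\begin{proof}
Fix a Markov partition of $\Lambda$ into small disjoint rectangles, and let $W\subset\Lambda$ be an unstable fiber of one of them. For $p\in W$ put $J_k(p)=\|D\cT^k|_{E^u(p)}\|$. Let $W_k(p)$ be the set of points of $W$ with the same itinerary as $p$ up to time $k$. By bounded distortion, $W_k(p)$ has diameter at most $C/J_k(p)$, and its distance from the rest of $W$ is at least $c/J_k(p)$.

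Restrict the Gibbs measure of $-\tau\log J_1$ to the rectangle and project it to $W$ along stable fibers. By \eqref{tau}, the resulting measure satisfies
\[
\sigma_W(W_k(p))\asymp e^{-kP(\tau)}J_k(p)^{-\tau}=\varphi^kJ_k(p)^{-\tau}.
\]
For small $\eps$ choose $k$ with $J_k(p)\asymp1/\eps$. The ball of radius $\eps$ about $p$ in $W$ lies between $W_{k+k_2}(p)$ and $W_{k-k_2}(p)$, with $k_2$ bounded. So it has measure comparable to $\eps^\tau\varphi^k$.

The sets $c_k(\Sigma)$ are uniformly bounded and hence approach $\Lambda$. By local maximality, for large $k$ they lie in the union of its local stable manifolds. Let $E_0\in\Sigma$. By transversality and the inclination lemma, for some large $k_0$ an arc of $c_{k_0}$ through $c_{k_0}(E_0)$ is $C^1$-close to a local unstable manifold and crosses a rectangle. Stable holonomies of hyperbolic sets on surfaces are $C^1$. We therefore obtain a bi-Lipschitz map $h$ from a fiber $W$ onto a compact, relatively open neighborhood of $E_0$ in $\Sigma$, such that $c_{k_0}(h(p))$ lies on the local stable manifold of $p$.

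The orbit of $c_{k_0}(h(p))$ approaches that of $p$ exponentially fast, and the tangent direction of the curve approaches $E^u$ exponentially fast. Thus $\|c_k'(h(p))\|\asymp J_k(p)$. By Lemma~\ref{speed} and \eqref{scale}, $J_k(p)\asymp1/\eps$ implies $\ell(h(p),\eps)\asymp\varphi^k$. So $h_*\sigma_W$ has the required property on $h(W)$.

Finitely many sets $h(W)$ cover $\Sigma$. Split $\Sigma$ into finitely many disjoint compact, relatively open pieces, each contained in one of these sets, and use the corresponding measure on each piece.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fib}]
The intervals $[E-\eps,E+\eps]$, $E\in\cN_\eps$, cover $\Sigma$ with bounded overlap. By Lemma~\ref{gibbs} and \eqref{net}, for small $\eps$,
\[
M(1/\eps)\asymp\eps^{-\tau}\sigma(\Sigma)\asymp\eps^{-\tau}.
\]
Since $M$ is continuous and positive, this holds for all $\eps\le2$. Part i) now follows from Theorems~\ref{general} and~\ref{sturm}.

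By \eqref{scale} and \eqref{net},
\[
\eps^{2-\tau}\le C\eps\,\#\cN_\eps\le C|\Sigma_\eps| .
\]
The right side tends to zero because $\Sigma$ has Lebesgue measure zero \cite{BIST}. Hence $\tau<2$.

Let $\delta=\dim_H\Sigma$. It is shown in \cite{DGY} that $P(\delta)=0$, and that the upper transport exponent is $\tilde\alpha_u=\log\varphi/\beta$, where $\beta$ is the infimum of the unstable Lyapunov exponents of periodic orbits in $\Lambda$. Convexity of $P$, with $P(0)=\log\varphi=-P(\tau)$, gives $\tau\ge2\delta$. Periodic measures are dense among invariant ones, so the variational principle gives $P(t)\le\log\varphi-t\beta$ for $t\ge0$. Thus
\[
2\dim_H\Sigma\le\tau\le2\tilde\alpha_u .
\]
Finally, $\dim_H\Sigma\to1$ as $\lambda\to0$ \cite{DG2}. As $\lambda\to\infty$, we have $\dim_H\Sigma\cdot\log\lambda\to\log(1+\sqrt2)$ \cite{DEGT} and $\tilde\alpha_u\log\lambda\to2\log\varphi$ \cite{DT}. This proves ii).
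\end{proof}

\section{A counterexample}

The potential in Theorem~\ref{counter} consists of alternating runs of $0$ and $5$. A long run carries ballistic motion. On the other hand, the meeting point of two runs of length $C|\log\gamma|$ is almost opaque at every energy.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let the lengths of the runs be independent, taking the value $n\ge2$ with probability proportional to $(n\log n)^{-2}$. The mean is finite, so there is a stationary version of this process. It is ergodic, being a tower over an i.i.d.\ sequence.

For $R\ge2$, the potential vanishes on $[-R,R]$ with probability at least
\[
c\sum_{n>4R}\frac1{n\log^2n}\ge\frac c{\log R}.
\]
On this event $H^k\delta_0=\Delta^k\delta_0$ for $k\le R$. If $R=\lceil Ct\rceil$ with $C$ large, the exponential series shows that $\|e^{-itH}\delta_0-e^{-it\Delta}\delta_0\|\le2e^{-t}$. For large $t$ the free wavepacket has a fixed fraction of its mass in $|n|\ge t$. So $m_0(t)\ge ct^2/\log t$ for large $t$, and the bound on $M(T)$ follows.

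By Propositions~\ref{compare} and~\ref{var}, it remains to bound $D(\gamma)$ from above. Let $\Theta$ be multiplication by $\mathbf 1_{n>0}$ and $H_1=\Delta+5\Theta$. Let $H_2$ be $H_1$ with the bond between $0$ and $1$ removed. Both operators have spectrum in $[-2,2]\cup[3,7]$, and the spectral projection of $H_2$ for $[3,7]$ is $\Theta$. Let $\Theta_1$ be the corresponding projection of $H_1$, and put $Y=\Theta-\Theta_1$. Integrating the resolvent identity around $[3,7]$ and using the Combes--Thomas estimate, we find
\[
|Y(m,n)|\le Ce^{-c(|m|+|n|)},\qquad[H_1,Y]=[\Delta,\Theta].
\]
For $r\ge3$, let $Y_r$ be the restriction of $Y$ to $|m|,|n|\le r-2$. Then
\[
i[\Delta,\Theta]=i[H_1,Y_r]+N_r,
\]
where $N_r$ is supported in $|m|,|n|<r$ and has Hilbert--Schmidt norm at most $Ce^{-cr}$.

Let $\mathcal I$ be the set of sites $a$ with $V=0$ on $(a-r,a]$ and $V=5$ on $(a,a+r]$. The windows $(a-r,a+r]$, $a\in\mathcal I$, are disjoint, and $\mathcal I$ has density $p\ge c(r\log^2r)^{-2}\ge cr^{-3}$. Translate the last identity to each $a\in\mathcal I$, sum over $a$, and divide by $p$. We obtain an identity in $\cK$,
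\[
h=i\cL\mathbf Y+\mathbf N,\qquad\|\mathbf Y\|_2^2\le C/p,\qquad\|\mathbf N\|_2^2\le Ce^{-cr}/p,
\]
where the only nonzero entries of $h$ are $h(n,n+1)=-h(n+1,n)=ip^{-1}\mathbf 1_{\mathcal I}(n)$.

The function $p^{-1}\mathbf 1_{\mathcal I}(0)-1$ has mean zero. By ergodicity it is an $L^2$ limit of coboundaries $\chi\circ S-\chi$, so $h$ is a limit of kernels $h_\chi$. Since $\cL R_\gamma\cL\le\gamma$ and $R_\gamma\le1/\gamma$, formulas \eqref{ER} and \eqref{varD} give
\[
D(\gamma)\le2\langle h,R_\gamma h\rangle\le4\gamma\|\mathbf Y\|_2^2+4\gamma^{-1}\|\mathbf N\|_2^2\le Cr^3(\gamma+\gamma^{-1}e^{-cr}).
\]
Now take $r$ to be a large multiple of $|\log\gamma|$.
\end{proof}

\section{Multidimensional problems}

Our results carry over to separable potentials, although the noise itself is not separable. Consider $\Delta+V$ on $\ell^2(\Z^d)$ with
\[
V(n)=V^{(1)}_{\omega_1}(n_1)+\dots+V^{(d)}_{\omega_d}(n_d),
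\]
where $V^{(i)}$ is the Fibonacci potential with coupling $\lambda_i>0$ and the phases are independent. For $d=2,3$ these are the square and cubic Fibonacci Hamiltonians. We let the noise in \eqref{deph} and \eqref{flip} act independently at every site of $\Z^d$, and define the diffusion constants with $|n|^2$ in place of $n^2$.

\begin{theorem}
Let $\tau=\max_i\tau(\lambda_i)$. Then $D(\gamma)\asymp\gamma^{1-\tau}$ and $D^\fl(g)\asymp g^{2-2\tau}$ for $0<\gamma,g\le1$.
\end{theorem}

\begin{proof}
Write $\ell^2(\Z^d)$ as a tensor product and take the partial trace of \eqref{deph} over all factors except the $i$th. This operation commutes with taking the diagonal, and it annihilates the commutators with the other coordinate Hamiltonians. So the reduced density matrix solves the one-dimensional equation \eqref{deph} with coupling $\lambda_i$. Therefore $D(\gamma)$ is the sum of the $d$ one-dimensional diffusion constants, and Theorem~\ref{fib} applies.

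The proofs of Lemma~\ref{GK} and Proposition~\ref{compare} hold in any dimension, with $X$ replaced by any one coordinate and $\Delta$ in the expansion of $H_p$ by the hopping in that direction. They give $D^\fl(g)\asymp D(g^2)$.
\end{proof}

For quasicrystals which are not separable, such as the Penrose tiling, we do not know whether \eqref{drude} holds. The variational formula \eqref{varD} does not depend on the dimension, but we have no substitute there for Proposition~\ref{green}.

\begin{thebibliography}{99}

\bibitem{BIST} J.~Bellissard, B.~Iochum, E.~Scoppola and D.~Testard, \emph{Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. \textbf{125} (1989).

\bibitem{BH} C.~Bernardin and F.~Huveneers, \emph{Small perturbation of a disordered harmonic chain by a noise and an anharmonic potential}, Probab. Theory Related Fields \textbf{157} (2013).

\bibitem{Bow} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

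\bibitem{Can} S.~Cantat, \emph{Bers and H\'enon, Painlev\'e and Schr\"odinger}, Duke Math. J. \textbf{149} (2009).

\bibitem{Cao} J.~Cao, \emph{Almost sure frequency independence of the transport exponents of Sturmian Hamiltonians}, arXiv:2612.42248.

\bibitem{Cas} M.~Casdagli, \emph{Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger equation}, Comm. Math. Phys. \textbf{107} (1986).

\bibitem{DEGT} D.~Damanik, M.~Embree, A.~Gorodetski and S.~Tcheremchantsev, \emph{The fractal dimension of the spectrum of the Fibonacci Hamiltonian}, Comm. Math. Phys. \textbf{280} (2008).

\bibitem{DG1} D.~Damanik and A.~Gorodetski, \emph{Hyperbolicity of the trace map for the weakly coupled Fibonacci Hamiltonian}, Nonlinearity \textbf{22} (2009).

\bibitem{DG2} D.~Damanik and A.~Gorodetski, \emph{Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian}, Comm. Math. Phys. \textbf{305} (2011).

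\bibitem{DGY} D.~Damanik, A.~Gorodetski and W.~Yessen, \emph{The Fibonacci Hamiltonian}, Invent. Math. \textbf{206} (2016).

\bibitem{DKL} D.~Damanik, R.~Killip and D.~Lenz, \emph{Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity}, Comm. Math. Phys. \textbf{212} (2000).

\bibitem{DL} D.~Damanik and D.~Lenz, \emph{Uniform spectral properties of one-dimensional quasicrystals, I. Absence of eigenvalues}, Comm. Math. Phys. \textbf{207} (1999).

\bibitem{DT} D.~Damanik and S.~Tcheremchantsev, \emph{Quantum dynamics via complex analysis methods: general upper bounds without time-averaging and tight lower bounds for the strongly coupled Fibonacci Hamiltonian}, J. Funct. Anal. \textbf{255} (2008).

\bibitem{DFGW} A.~De Masi, P.~A. Ferrari, S.~Goldstein and W.~D. Wick, \emph{An invariance principle for reversible Markov processes. Applications to random motions in random environments}, J. Stat. Phys. \textbf{55} (1989).

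\bibitem{FS} J.~Fr\"ohlich and J.~Schenker, \emph{Quantum Brownian motion induced by thermal noise in the presence of disorder}, J. Math. Phys. \textbf{57} (2016).

\bibitem{HS} H.~Haken and G.~Strobl, \emph{An exactly solvable model for coherent and incoherent exciton motion}, Z. Physik \textbf{262} (1973).

\bibitem{IT} B.~Iochum and D.~Testard, \emph{Power law growth for the resistance in the Fibonacci model}, J. Stat. Phys. \textbf{65} (1991).

\bibitem{JL} S.~Jitomirskaya and Y.~Last, \emph{Power-law subordinacy and singular spectra, I. Half-line operators}, Acta Math. \textbf{183} (1999).

\bibitem{KS} Y.~Kang and J.~Schenker, \emph{Diffusion of wave packets in a Markov random potential}, J. Stat. Phys. \textbf{134} (2009).

\bibitem{KKL} R.~Killip, A.~Kiselev and Y.~Last, \emph{Dynamical upper bounds on wavepacket spreading}, Amer. J. Math. \textbf{125} (2003).

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986).

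\bibitem{LGL} A.~M. Lacerda, J.~Goold and G.~T. Landi, \emph{Dephasing enhanced transport in boundary-driven quasiperiodic chains}, Phys. Rev. B \textbf{104} (2021), 174203.

\bibitem{LY} J.~Li and J.~You, \emph{The diffusion exponent of the critical almost Mathieu operator}, arXiv:2612.27780.

\bibitem{Mayou} D.~Mayou, \emph{Generalized Drude formula for the optical conductivity of quasicrystals}, Phys. Rev. Lett. \textbf{85} (2000).

\bibitem{PT} J.~Palis and F.~Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

\bibitem{Pie} F.~Pi\'echon, \emph{Anomalous diffusion properties of wave packets on quasiperiodic chains}, Phys. Rev. Lett. \textbf{76} (1996).

\bibitem{Pil} C.-A. Pillet, \emph{Some results on the quantum dynamics of a particle in a Markovian potential}, Comm. Math. Phys. \textbf{102} (1985).

\bibitem{Sch} J.~Schenker, \emph{Diffusion in the mean for an ergodic Schr\"odinger equation perturbed by a fluctuating potential}, Comm. Math. Phys. \textbf{339} (2015).

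\bibitem{STZ} J.~Schenker, F.~Z. Tilocco and S.~Zhang, \emph{Diffusion in the mean for a periodic Schr\"odinger equation perturbed by a fluctuating potential}, Comm. Math. Phys. \textbf{377} (2020); arXiv:1901.06598.

\bibitem{SBB} H.~Schulz-Baldes and J.~Bellissard, \emph{Anomalous transport: a mathematical framework}, Rev. Math. Phys. \textbf{10} (1998).

\bibitem{Sim} B.~Simon, \emph{Kotani theory for one dimensional stochastic Jacobi matrices}, Comm. Math. Phys. \textbf{89} (1983).

\bibitem{Sire} C.~Sire, \emph{Properties of quasiperiodic Hamiltonians}, in: Lectures on Quasicrystals (F.~Hippert and D.~Gratias, eds.), Les \'Editions de Physique, 1994.

\bibitem{Suto} A.~S\"ut\H o, \emph{The spectrum of a quasiperiodic Schr\"odinger operator}, Comm. Math. Phys. \textbf{111} (1987).

\end{thebibliography}

\end{document}
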